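\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\AAA}{\mathcal{A}}

\title{On $k$-free numbers in arithmetic progressions to almost all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Elliott--Halberstam conjecture for $k$-free numbers for every $k\geq 3$. For almost all moduli we also find an asymptotic formula for the least $k$-free number in the worst residue class. For squarefree numbers we obtain the level of distribution $6/7$, and we show that for almost all $q$ every reduced class contains a squarefree number below $q^{11/10+\epsilon}$.
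\end{abstract}

\maketitle

\section{Introduction}

For $k\geq 2$, let $\mu_k$ be the indicator function of the $k$-free numbers, so that $\mu_2=\mu^2$. For $(a,q)=1$, put
\[
E_k(X,q,a):=\sum_{\substack{n\leq X\\ n\equiv a\,(\mathrm{mod}\,q)}}\mu_k(n)-\rho_k(q)\frac{X}{q},
\qquad \rho_k(q):=\prod_{p\nmid q}\left(1-\frac1{p^k}\right).
\]
We are concerned with the worst residue class, that is, with
\[
E_k^*(X,q):=\max_{(a,q)=1}|E_k(X,q,a)|,\qquad
n_k(q):=\max_{(a,q)=1}\min\{n\geq1;\ n\equiv a\ (\mathrm{mod}\ q),\ \mu_k(n)=1\}.
\]
The central conjecture of the subject is that $E_k^*(X,q)=o(X/q)$ for $q\leq X^{1-\epsilon}$, and in particular that $n_k(q)\ll q^{1+\epsilon}$.

For $k=2$, Prachar \cite{Pr} and Hooley \cite{Ho} proved equidistribution for $q\leq X^{2/3-\epsilon}$, and Heath-Brown \cite{HB1} proved that $n_2(q)\ll q^{13/9+\epsilon}$. Nunes \cite{Nu3} replaced $2/3$ by $25/36$ for squarefree $q$, and Mangerel \cite{Ma} reached $196/261$ for smooth squarefree $q$. Moduli as large as $X^{1-\epsilon}$ are accessible in mean square over $a$, as in the work of Nunes \cite{Nu1,Nu2} on variances and correlations and in \cite{GMRR}. Such results leave a set of exceptional classes for each modulus.

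The other natural relaxation is to keep every class and to average over $q$. The analogue for $k$-free numbers of the conjecture of Elliott and Halberstam \cite{EH} asks for a saving over the trivial bound in
\[
\sum_{q\leq Q}E_k^*(X,q)
\]
for $Q=X^{1-\epsilon}$. The whole difficulty lies in the maximum, since a fixed $a$ is easily handled by the divisor bound. Orr \cite{Orr} obtained the level $2/3$ for $k=2$, and Gibson \cite{Gi} extended his theorem to general $k$. Liu, Shparlinski and Zhang \cite{LSZ} improved on these results, reaching almost all $q\leq X^{3/4-\epsilon}$ for $k=2$. We are not aware of any $k$ for which the level $1$ was known.

Our main result settles the question for all $k\geq3$. We write $\LL(x)=\log x/\log\log x$ for $x\geq16$, and $\LL(x)=1$ otherwise.

\begin{thm}\label{main}
Let $k\geq3$. For all but $O_k(Q^{99/100})$ of the moduli $Q<q\leq 2Q$, the inequality
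\begin{equation}\label{maineq}
E_k^*(X,q)\ll_k \left(\frac Xq\right)^{100/101}+\LL(q)
\end{equation}
holds simultaneously for all $X\geq q$.
\end{thm}

\begin{cor}\label{corEH}
Let $k\geq 3$. Uniformly for $1\leq Q\leq X$, we have
\[
\sum_{q\leq Q}E_k^*(X,q)\ll_k X\left(\frac QX\right)^{1/101}+Q\LL(X).
\]
\end{cor}

In particular, the sum is $O(X(\log X)^{-A})$ for $Q=X(\log X)^{-B}$ with a suitable $B=B(A)$. For the primes, this strong form of the conjecture is false \cite{FG}.

By Theorem \ref{main}, for almost all $q$ every reduced class has its expected share of $k$-free numbers as soon as $X/(q\LL(q))\to\infty$. The next theorem shows that this threshold is optimal, and it locates the point at which the last class receives a $k$-free number.

\begin{thm}\label{least}
Let $k\geq3$. As $q\to\infty$ through a set of integers of density one,
\[
n_k(q)\sim \frac{1}{(k-1)\rho_k(q)}\,\frac{q\log q}{\log\log q}.
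\]
\end{thm}

The Chinese remainder theorem alone, used as in Erd\H{o}s's construction of long gaps \cite{Er}, leads to a lower bound with $k$ in place of $k-1$. Thus both halves of Theorem \ref{least} need an argument.

For squarefree numbers we do not reach the level $1$ (see Remark \ref{barrier}). We prove the following.

\begin{thm}\label{sqf}
For every $\epsilon>0$ there is $\delta>0$ such that, for all but $O_\epsilon(Q^{1-\delta})$ of the moduli $Q<q\leq 2Q$, one has
\begin{equation}\label{sqf1}
E_2^*(X,q)\ll_\epsilon (X/q)^{1-\delta}\quad\text{for all } X\geq q^{7/6+\epsilon},
\end{equation}
and
\begin{equation}\label{sqf2}
n_2(q)\leq q^{11/10+\epsilon}.
\end{equation}
Consequently, $\sum_{q\leq X^{6/7-\epsilon}}E_2^*(X,q)\ll_\epsilon X^{1-\delta/7}$.
\end{thm}

The exceptional sets in Theorems \ref{main} and \ref{sqf} are small enough that these theorems also hold for almost all prime moduli.

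The proofs use no exponential sums. If a class $a$ modulo $q$ is badly distributed, then many of the numbers $a+qi$ are divisible by the $k$-th power of a large prime. We regard $a$ and $q$ as two variables. Prescribing several of these primes then places the primitive vector $(a,q)$ in a lattice, and we prescribe just enough of them for fewer than $Q$ vectors to survive. For $k=2$ this count is not sufficient by itself. We strengthen it by showing that one bad pair $(a,q)$ gives rise to many others.

The use of such lattices goes back to Greaves \cite{Gr} on power-free values of binary forms, and to Heath-Brown \cite{HB2}. Counting several nearby integers with large square factors is a standard device in the study of gaps between squarefree numbers, see for instance \cite{Fi}. Passing from a long progression to its short subprogressions is familiar from Bourgain's work on the Kakeya problem \cite{Bo}.

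\section{Notation}

The letters $p$ and $\ell$ denote primes. The notation $q\sim Q$ under a counting condition means $Q<q\leq 2Q$, and $Q$ is always sufficiently large. Implied constants may depend on $k$, on $\epsilon$, and on parameters that are declared fixed. A class modulo $q$ is represented by $a\in[1,q]$. Thus, for an integer $H$, its elements up to $qH$ are the numbers $a+qi$ with $0\leq i<H$.

An integer vector is \emph{primitive} if its coordinates have no common factor. Lengths are Euclidean. For a lattice $\Lambda$ of rank $r$, we denote by $\det\Lambda$ its covolume in the space it spans, by $\lambda_1\leq\dots\leq\lambda_r$ its successive minima, and by $\Lambda^\vee$ its dual.

\section{Initial steps}

Let $B(X,q,a;z)$ be the number of $n\leq X$, $n\equiv a\pmod q$, that are divisible by $p^k$ for some prime $p>z$. We first reduce everything to this quantity.

\begin{lem}\label{sieve}
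Let $(a,q)=1$, $H=X/q\geq1$ and $z\geq H^{2/3}$. Then
\[
|E_k(X,q,a)|\leq B(X,q,a;z)+O(z).
\]
\end{lem}

\begin{proof}
Put $y=H^{1/3}$, and let $m(n)$ be the product of the primes $p\leq y$ with $p^k\mid n$. If $m=m(n)>1$ and $p\mid m$, pairing $d$ with $dp$ gives
\[
\sum_{d\mid m,\ d\leq y^2}\mu(d)=\sum_{d\mid m/p,\ y^2/p<d\leq y^2}\mu(d).
\]
Hence, for every $n$,
\[
\mathbf 1_{m(n)=1}=\sum_{d\mid m(n),\ d\leq y^2}\mu(d)+O\Big(\sum_{y<d\leq y^2,\ d^k\mid n}1\Big).
\]
The number of $n\leq X$ in our class with $d^k\mid n$ is $H/d^k+O(1)$ if $(d,q)=1$, and is zero otherwise. So the number of $n\leq X$ in the class with $m(n)=1$ is
\[
\rho_k(q)H+O(H/y+y^2)=\rho_k(q)H+O(H^{2/3}).
\]
The primes $y<p\leq z$ remove $O(H/y+z)$ of these integers, and the primes $p>z$ remove at most $B(X,q,a;z)$.
\end{proof}

When $X/q$ is large, Prachar's argument suffices. We recall it. Let $Y=\max(z,X^{1/(k+1)})$. The primes $z<p\leq Y$ contribute $O(H/z+X^{1/(k+1)})$ to $B(X,q,a;z)$. If $n=p^km$ with $p>Y$, then $m\leq X/Y^k$, and for given $m$ the prime $p$ lies in one of $O(q^\epsilon)$ classes modulo $q$. Therefore
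\[
B(X,q,a;z)\ll \frac Hz+X^{\frac1{k+1}}+q^\epsilon\sum_{m\leq X/Y^k}\left(\frac{(X/m)^{1/k}}{q}+1\right)\ll q^\epsilon\left(\frac Hz+X^{\frac1{k+1}}\right).
\]
Now $X^{1/(k+1)}\ll H^{8/9}$ if $k\geq 3$ and $H\gg q^{2/5}$, and also if $k=2$ and $H\gg q^{3/5}$. Taking $z=H^{100/101}$ in Lemma \ref{sieve}, we obtain for \emph{every} modulus $q$
\begin{equation}\label{easy}
E_k^*(X,q)\ll (X/q)^{100/101}\quad\text{if}\quad
\begin{cases}
k\geq3\text{ and }X/q\gg q^{2/5},\ \text{or}\\
k=2\text{ and }X/q\gg q^{3/5}.
\end{cases}
\end{equation}

\section{Useful lemmata}

We need the following classical facts about a lattice $\Lambda$ of rank $r\leq 3$. They follow from Minkowski's second theorem, the existence of a reduced basis, and Mahler's transference theorem (see \cite[Chapter VIII]{Ca}).
\begin{itemize}
\item[(L1)] We have $\det\Lambda\asymp\lambda_1\cdots\lambda_r$. The number of vectors of $\Lambda$ of length at most $Y$ is $\asymp\prod_i(1+Y/\lambda_i)$.
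\item[(L2)] If $\Lambda$ has full rank and $\lambda_r\leq Y$, then a translate of $\Lambda$ has $(1+O(\lambda_r/Y))Y^r/\det\Lambda$ points in a cube of side $Y$. If $r=2$, the number of points is $Y^2/\det\Lambda+O(Y/\lambda_1+1)$ for every $Y>0$.
\item[(L3)] We have $\lambda_r(\Lambda)\lambda_1(\Lambda^\vee)\asymp1$.
\end{itemize}

\begin{lem}\label{prim}
The number of primitive vectors of length at most $Y$ in a lattice $\Lambda\subset\Z^r$ of rank $r$ is
\[
\ll 1+\frac{Y^2}{\det\Lambda}\quad\text{if }r=2,\qquad\qquad
\ll 1+\frac{Y^3+Y^2\lambda_3}{\det\Lambda}\quad\text{if }r=3.
\]
\end{lem}

\begin{proof}
If $\lambda_2>Y$, the vectors in question are collinear, so there are at most two. Otherwise we apply (L1).
\end{proof}

We shall use repeatedly that, for distinct primes $p_1,\dots,p_j$ and integers $i_1,\dots,i_j$, the set
\begin{equation}\label{lattice}
\{(u,v)\in\Z^2;\ p_\nu^k\mid u+vi_\nu\text{ for }1\leq\nu\leq j\}
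\end{equation}
is a lattice of determinant $(p_1\cdots p_j)^k$.

\subsection{Progressions with several large square factors}

\begin{dfn}
Let $j$ and $S$ be positive integers, and let $D\geq S$. A pair $(u,v)$ of coprime positive integers is \emph{$j$-rich} if, for at least $j$ integers $i\in[0,S)$, the number $u+vi$ is divisible by the square of a prime $p\sim D$. We denote by $\NN_j(Y)=\NN_j(Y;D,S)$ the number of $j$-rich pairs with $u,v\leq Y$.
\end{dfn}

\begin{lem}\label{rich}
For fixed $j$ we have
\[
\NN_j(Y)\ll S^j\left(\frac{Y^2}{D^j}+D^j\right),\qquad\text{and moreover}\qquad \NN_3(Y)\ll \frac{S^5Y^2}{D^3}.
\]
\end{lem}

\begin{proof}
A prime $p>D$ cannot divide two of the numbers $u+vi$, since it would then divide $v$ and hence $u$. So the $j$ primes in the definition are distinct. There are $O(S^jD^j)$ choices for the indices and the primes. By \eqref{lattice} and Lemma \ref{prim}, each choice gives $O(Y^2/D^{2j}+1)$ pairs. This proves the first bound.

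For the second, write $n_\nu=u+vi_\nu=p_\nu^2m_\nu$ for $\nu=1,2,3$, so that $m_\nu\leq SY/D^2$. From $(i_3-i_2)n_1-(i_3-i_1)n_2=(i_1-i_2)n_3$ we get
\[
(i_3-i_2)m_1p_1^2\equiv(i_3-i_1)m_2p_2^2\pmod{p_3^2},
\]
and both sides are coprime to $p_3$. We fix $i_1,i_2,i_3,m_1,m_2$ and $p_3$, which can be done in $O(S^3(SY/D^2)^2D)$ ways. Then $p_1\equiv xp_2\pmod{p_3^2}$, where $x$ lies in one of at most two classes. The vector $(p_1,p_2)$ is primitive and has length at most $3D$, so Lemma \ref{prim} leaves $O(1)$ possibilities for it. Finally, $n_1$ and $n_2$ determine $(u,v)$.
\end{proof}

\subsection{Short vectors in a family of lattices}

The next lemma is needed only for the lower bound in Theorem \ref{least}. Let $\PP$ be a set of $J$ primes $p\sim P$, let $R=\prod_{p\in\PP}p^k$, and let $\sigma,\sigma'$ be maps from $\PP$ to the integers of $[0,P)$. We put
\begin{equation}\label{dual}
\Lambda^*_{\sigma,\sigma'}:=\{(h,h',t)\in\Z^3;\ h\sigma(p)+h'\sigma'(p)\equiv t\ (\mathrm{mod}\ p^k)\text{ for all }p\in\PP\}.
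\end{equation}

\begin{lem}\label{short}
Fix $\sigma$ and let $U\geq1$. The number of $\sigma'$ for which $\Lambda^*_{\sigma,\sigma'}$ contains a vector $(h,h',t)$ of length at most $U$ with $h'\neq0$ is
\[
\ll (4k+4)^J(P+1)^2\,2^J\,U^{3/k}.
\]
\end{lem}

\begin{proof}
For each such $\sigma'$, fix a vector $\mathbf v=(h,h',t)$ as in the statement. We shall show that $\sigma'$ can be recovered from a small amount of data.

Let $\PP_0=\{p\in\PP;\ p^k\mid h'\}$, so that $P^{k|\PP_0|}\leq U$. We examine the primes of $\PP_0$ in increasing order, and then the other primes of $\PP$ in increasing order. As we go, we update a lattice $\Gamma$ that contains $\mathbf v$, starting from $\Gamma=\Z^3$. Let
\[
f_p(x_1,x_2,x_3)=x_1\sigma(p)+x_2\sigma'(p)-x_3.
\]
If $f_p$ vanishes modulo $p$ on $\Gamma$, we leave $\Gamma$ unchanged. Otherwise we call $p$ \emph{active}. In that case the kernel $\Gamma'$ of $f_p$ modulo $p^k$ has index $p^k$ in $\Gamma$. We replace $\Gamma$ by the intersection of $\Gamma'$ with the real span of the vectors of $\Gamma'$ of length at most $U$. We stop when $\Gamma$ has rank one or when all the primes have been examined.

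At every stage the successive minima of $\Gamma$ are at most $U$. By (L1), the number of its vectors of length at most $U$ is therefore of the same order as
\[
\Phi(\Gamma):=U^{\operatorname{rank}\Gamma}/\det\Gamma\geq1.
\]
An active prime that preserves the rank divides $\Phi$ by $p^k$. At most two active primes lower the rank. They multiply $\Phi$ by $O(1)$ at most, because the number of short vectors does not increase. Initially $\Phi=U^3$. Hence the number $m$ of active primes satisfies $P^{k(m-2)}\ll U^3$.

Let $\AAA$ be the set of active primes, unless the process stops before all of $\PP_0$ has been examined. In that event all active primes lie in $\PP_0$, and we put $\AAA=\PP_0$. In both cases
\begin{equation}\label{sizeA}
P^{|\AAA|}\ll P^2U^{3/k}.
\end{equation}
Write $\mathbf v=g(h_0,h_0',t_0)$ with $g\geq1$ and $(h_0,h_0',t_0)$ primitive. We claim that $\sigma'$ is determined by $\PP_0$, $\AAA$, $(g,R)$ and the restriction of $\sigma'$ to $\AAA$.

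To see this, we rerun the process. At a prime $p\in\AAA$ we know $\sigma'(p)$, so we can update $\Gamma$. A prime $p\notin\AAA$ that is examined is not active. At that moment $\Gamma$ has rank at least two. Its index in the lattice of all integer vectors of its real span is composed of earlier primes. So the reduction of $\Gamma$ modulo $p$ has dimension at least two, and it must equal the kernel of $f_p$ modulo $p$. This determines $\sigma'(p)$ modulo $p$, and hence $\sigma'(p)$.

If some primes are not examined, then $\Gamma$ has reached rank one, and we know $(h_0,h_0',t_0)$ up to sign. Let $p\notin\AAA$ be such a prime, and let $p^e\,\|\,(g,R)$. Since $p\notin\PP_0$, we have $e<k$ and $p^{k-e}\nmid h_0'$. The congruence
\[
h_0\sigma(p)+h_0'\sigma'(p)\equiv t_0\pmod{p^{k-e}}
\]
then determines $\sigma'(p)$ modulo $p$. This proves the claim.

There are at most $4^J(k+1)^J$ choices for $\PP_0$, $\AAA$ and $(g,R)$. For each of them there are at most $(2P)^{|\AAA|}$ choices for $\sigma'$ on $\AAA$. The lemma follows from \eqref{sizeA}.
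\end{proof}

\section{Study of $B(X,q,a;z)$}

\subsection{A general bound}

\begin{prop}\label{general}
Let $1<s\leq k$, let $H$ and $V$ be positive integers, let $z\geq H^{1/2}$ and let $1\leq Z\leq V!$. Suppose that
\begin{equation}\label{rankin}
\frac{eH}{V}\sum_{p>z}p^{-s}\leq\frac12.
\end{equation}
Then the number of pairs $(a,q)$ with $q\sim Q$, $1\leq a\leq q$, $(a,q)=1$ and $B(qH,q,a;z)\geq V$ is
\[
\ll Q^2Z^{s-k}+Z^s(2QH)^{s/k}.
\]
\end{prop}

\begin{proof}
Take such a pair. Choose $V$ indices $i\in[0,H)$, and for each of them a prime $p>z$ with $p^k\mid a+qi$. These primes do not divide $q$, and $p^k>H$. So they are distinct, and their product exceeds $V!\geq Z$. Each of them is at most $(2QH)^{1/k}$.

Order the $V$ indices uniformly at random, and stop as soon as the product of the corresponding primes exceeds $Z$. This produces a sequence $(i_1,p_1),\dots,(i_j,p_j)$ for which
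\begin{equation}\label{window}
Z<p_1\cdots p_j\leq Z':=Z(2QH)^{1/k},
\end{equation}
and $(a,q)$ lies in the lattice \eqref{lattice}. A given sequence of length $j$ occurs with probability at most
\[
\frac{(V-j)!}{V!}=\frac1{j!\binom Vj}\leq\left(\frac eV\right)^j.
\]
The probabilities add up to $1$ for each pair $(a,q)$. We sum over the pairs, interchange the summations and apply Lemma \ref{prim}. The number of pairs is then
\[
\ll\sum_{j\geq1}\left(\frac{eH}{V}\right)^j\sum_{p_1,\dots,p_j>z}\left(\frac{Q^2}{(p_1\cdots p_j)^k}+1\right),
\]
where the inner sum is restricted by \eqref{window}. Each summand of the inner sum is at most $(Q^2Z^{s-k}+Z'^s)(p_1\cdots p_j)^{-s}$. We now drop the restriction and use \eqref{rankin} to sum the geometric series.
\end{proof}

\subsection{The case $k=2$}

To save a power of $Q$ in Proposition \ref{general}, one needs $Z>Q^{1/(k-1)}$ and $Z'<Q$. This is impossible for $k=2$. We gain room by passing to subprogressions.

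\begin{lem}\label{amplify}
Fix $j\geq1$. Let $S\leq H\leq Q$ be positive integers and let $D\geq\max(S,H/S)$. Let $\QQ$ be a set of moduli $q\sim Q$. Suppose that for each $q\in\QQ$ there is a reduced class $a$ such that, for at least $4jH/S$ indices $i\in[0,H)$, the number $a+qi$ is divisible by the square of a prime $p\sim D$. Then, for every fixed $\gamma>0$,
\[
|\QQ|\ll Q^\gamma\left(\frac SH\right)^2\NN_j(2QH).
\]
\end{lem}

\begin{proof}
Fix $q\in\QQ$ and its class $a$, and let $\mathcal K$ be the set of indices in the statement. For $1\leq t\leq H/S$, partition the integers of $[0,H)$ into at most $H/S+t\leq2H/S$ progressions of difference $t$ and length at most $S$. Discard the last $j-1$ elements of $\mathcal K$ in each of them. At least $2H/S$ elements $i_0\in\mathcal K$ remain, and for each of these at least $j$ of the numbers $i_0+ti$, $0\leq i<S$, belong to $\mathcal K$. In all we obtain at least $(H/S)^2$ pairs $(i_0,t)$.

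For such a pair, let $g=(a+qi_0,qt)$. Since $(a,q)=1$, we have $g\mid t$. Hence $g\leq D$, and $g$ has no prime factor $p\sim D$. It follows that
\[
(u,v):=\left(\frac{a+qi_0}{g},\frac{qt}{g}\right)
\]
is $j$-rich. Moreover $u,v\leq2QH$ and $q\mid v$.

If $(i_0,t)$ and $(i_0',t')$ give the same $(u,v)$, then $(a+qi_0)t'=(a+qi_0')t$. Thus $t\equiv t'\pmod q$, so that $t=t'$ and $i_0=i_0'$. Each $q\in\QQ$ therefore gives at least $(H/S)^2$ distinct rich pairs. Since $q\mid v$, each rich pair comes from $O(Q^\gamma)$ moduli.
\end{proof}

\begin{prop}\label{Bsq}
Let $k=2$, $0<\epsilon\leq1/100$ and $\gamma=\epsilon/100$. Let $H$ be an integer with $Q^{1/6+\epsilon}\leq H\leq Q$, and put $z=H^{1-\gamma}$. For all but $O(Q^{1-\epsilon/3})$ moduli $q\sim Q$, we have $B(qH,q,a;z)<z$ for every reduced class $a$.
\end{prop}

\begin{proof}
Let $S=\lceil H^{2\gamma}\rceil$, and suppose that $B(qH,q,a;z)\geq z$. Then, for one of $O(\log Q)$ values $D=2^\nu z$, there are $\gg z/\log Q$ indices $i\in[0,H)$ such that $a+qi$ is divisible by the square of a prime $p\sim D$. Let $\QQ_D$ be the set of moduli that lead to a given $D$. Since $z/\log Q$ is much larger than $H/S$, Lemma \ref{amplify} applies to $\QQ_D$ for every $j\leq7$.

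Let $j$ be the least integer with $D^j\geq Q^{1+\epsilon}$. Since $D\geq z\geq Q^{1/6}$, we have $j\leq7$. If $j\leq3$, we use Lemma \ref{amplify} with $\NN_3$ and the second bound of Lemma \ref{rich}, which give
\[
|\QQ_D|\ll Q^\gamma S^7Q^2D^{-3}\ll Q^{1-\epsilon+15\gamma}.
\]
If $j\geq4$, then $D^j<Q^{(1+\epsilon)j/(j-1)}\leq Q^{4(1+\epsilon)/3}$. The first bound of Lemma \ref{rich} now gives
\[
|\QQ_D|\ll Q^\gamma S^9\left(\frac{Q^2}{D^j}+\frac{D^j}{H^2}\right)\ll Q^{1-2\epsilon/3+19\gamma}.
\]
It remains to sum over $D$.
\end{proof}

\section{Study of $n_k(q)$}

\subsection{Upper bounds}

\begin{prop}\label{upper}
Let $k\geq3$ and $0<\epsilon\leq1/10$. There is $\delta>0$ such that, for all but $O(Q^{1-\delta})$ moduli $q\sim Q$,
\[
n_k(q)\leq\left(\frac1{k-1}+2\epsilon\right)\frac{q\LL(Q)}{\rho_k(q)}.
\]
\end{prop}

\begin{proof}
Let $X$ denote the right-hand side, and put
\[
\beta=\frac1{k-1}+\epsilon,\quad H=\lceil\LL(Q)\rceil,\quad z=H^{2/3},\quad V=\lceil\beta\LL(Q)\rceil,\quad Z=Q^{\beta-\epsilon/2}.
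\]
Since $1/\rho_k(q)\leq\zeta(3)$, we have $X\leq qH$. If a reduced class $a$ contains no $k$-free number up to $X$, then $|E_k(X,q,a)|=(\beta+\epsilon)\LL(Q)$. Lemma \ref{sieve} then gives $B(qH,q,a;z)\geq V$.

We have $V!=Q^{\beta+o(1)}\geq Z$. Also \eqref{rankin} holds for any fixed $s>1$, because $H/V\ll1$ and $z\to\infty$. By Proposition \ref{general}, the number of such pairs $(a,q)$ is
\[
\ll Q^{2-(k-s)(\beta-\epsilon/2)}+Q^{s(\beta+1/k)}.
\]
At $s=1$ the two exponents are $1-(k-1)\epsilon/2$ and at most $5/6+\epsilon$. Both are less than $1$, so it suffices to fix $s$ close to $1$.
\end{proof}

For $k=2$ we combine Lemma \ref{amplify} with a second way of producing bad classes, namely division by a prime.

\begin{prop}\label{uppersq}
Let $0<\epsilon\leq1/100$. For all but $O(Q^{1-\epsilon/2})$ moduli $q\sim Q$, we have $n_2(q)\leq qQ^{1/10+\epsilon}$.
\end{prop}

\begin{proof}
Put
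\[
\gamma=\epsilon/100,\quad H=\lfloor Q^{1/10+\epsilon}\rfloor,\quad S=\lceil Q^\gamma\rceil,\quad L=H/(2S).
\]
Suppose that the reduced class $a$ modulo $q$ contains no squarefree number up to $qH$. There are $\gg L/\log Q$ primes $\ell\sim L$ that do not divide $q$. For each of them, define $a_\ell\in[1,q]$ by $\ell a_\ell\equiv a\pmod q$. The $a_\ell$ are distinct, since $2L<q$.

The numbers $\ell(a_\ell+qi)$, $0\leq i<S$, lie in the class $a$ and are at most $qH$. So none of them is squarefree. At most one of the numbers $a_\ell+qi$ is divisible by $\ell$, hence at most one of them is squarefree. As $\rho_2(q)\geq6/\pi^2$, Lemma \ref{sieve} gives
\[
B(qS,q,a_\ell;S^{2/3})\geq S/2.
\]
Thus there are $\gg H/\log Q$ pairs $(\ell,i)$ such that $p^2\mid a_\ell+qi$ for some prime $p>S^{2/3}$.

An integer $n\leq qH$ has $O(1)$ prime factors larger than $L$. So it has $O(1)$ representations as $\ell(a_\ell+qi)$. The number of $n\leq qH$ in the class $a$ that are divisible by $p^2$ for some $S^{2/3}<p\leq H/S$ is $O(H/S^{2/3})=o(H/\log Q)$. Therefore, for one of $O(\log Q)$ values $D=2^\nu H/S$, there is a set $\Omega$ of $\gg H/(\log Q)^2$ pairs $(\ell,i)$ for which $a_\ell+qi$ is divisible by the square of a prime $p\sim D$.

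Let $\QQ_D$ be the set of moduli that lead to a given $D$, and let $j\leq10$. We estimate $|\QQ_D|$ in two ways. First, the integers $\ell(a_\ell+qi)$ with $(\ell,i)\in\Omega$ show that Lemma \ref{amplify} applies. Hence
\begin{equation}\label{first}
|\QQ_D|\ll Q^{3\gamma}H^{-2}\NN_j(2QH).
\end{equation}
Secondly, each $\ell$ occurs in at most $S$ pairs of $\Omega$. So at least $(|\Omega|-2jL)/S\gg L/(\log Q)^2$ primes $\ell$ occur in $j$ pairs or more. For these primes $(a_\ell,q)$ is $j$-rich, and hence
\begin{equation}\label{second}
|\QQ_D|\ll Q^{3\gamma}H^{-1}\NN_j(2Q).
\end{equation}

Let $j$ now be the least integer with $D^j\geq Q^{1+\epsilon}/H$. Since $D\geq Q^{1/10}$, we have $j\leq10$. We apply Lemma \ref{rich} in each of three cases.
\begin{itemize}
\item If $j\leq3$, then \eqref{second}, used with $\NN_3$, gives
\[
|\QQ_D|\ll Q^{8\gamma}\frac{Q^2}{HD^3}\ll Q^{1-\epsilon+8\gamma}.
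\]
\item If $j\geq4$ and $D^j\leq Q^{1+\epsilon}$, then \eqref{second} gives
\[
|\QQ_D|\ll Q^{13\gamma}\left(\frac{Q^2}{HD^j}+\frac{D^j}{H}\right)\ll Q^{1-\epsilon+13\gamma}.
\]
\item If $j\geq4$ and $D^j>Q^{1+\epsilon}$, we note that $D^{j-1}\ll Q^{9/10}$, whence $D^j\ll Q^{6/5}$. Then \eqref{first} gives
\[
|\QQ_D|\ll Q^{13\gamma}\left(\frac{Q^2}{D^j}+\frac{D^j}{H^2}\right)\ll Q^{1-\epsilon+13\gamma}.
\]
\end{itemize}
Summing over $D$ completes the proof.
\end{proof}

\begin{rmk}\label{barrier}
The obstacle to the level $1$ for $k=2$ is that the number $j$ of prescribed primes is an integer. If $H=Q^\epsilon$ and $D=Q^{2/7}$, then Lemma \ref{rich} gives about $Q^{8/7}$ both for $j=3$ and for $j=4$, whereas we need about $Q$.
\end{rmk}

\subsection{The lower bound}

Put $\beta_k=\min\big(1/(k-1),\,3/(2k)\big)$. Thus $\beta_2=3/4$, and $\beta_k=1/(k-1)$ for $k\geq3$.

\begin{prop}\label{lower}
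Let $k\geq2$ and $\epsilon>0$. For all but $o(Q)$ moduli $q\sim Q$,
\[
n_k(q)\geq(\beta_k-\epsilon)\frac{q\LL(Q)}{\rho_k(q)}.
\]
\end{prop}

\begin{proof}
Fix $\beta\in(1/k,\beta_k)$ and an integer $w\geq3$. Let $W=\prod_{p\leq w}p^k$, and fix a class $q_0$ modulo $W$. Define $a_0$ modulo $W$ by requiring, for $p\leq w$, that $a_0\equiv0\pmod{p^k}$ if $p\nmid q_0$, and $a_0\equiv1\pmod{p^k}$ if $p\mid q_0$. We consider only pairs $(a,q)\equiv(a_0,q_0)\pmod W$. For these, $a$ and $q$ have no common prime factor up to $w$.

Let $J=\lfloor\beta\LL(Q)\rfloor$. Let $\mathcal I$ consist of the first $J$ integers $i\geq0$ that are not divisible by $p^k$ for any prime $p\leq w$ with $p\nmid q_0$, and let $H=1+\max\mathcal I$. If $0\leq i<H$ and $i\notin\mathcal I$, then $a+qi$ is not $k$-free. Moreover $H\ll J$, and
\begin{equation}\label{sizeH}
H\geq\left(1-\frac1w\right)\frac{J}{\rho_k(q)}-O(1).
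\end{equation}

Let $P=\log Q\log\log Q$, and choose a set $\PP$ of $J$ primes $p\sim P$. Put
\[
R=\prod_{p\in\PP}p^k=Q^{k\beta+o(1)},\qquad N=J!=Q^{\beta+o(1)},\qquad T=R/Q.
\]
Since $\beta<\beta_k$, we have $R^2\leq Q^3$, and we can fix $\delta\in(0,1/2)$ such that
\begin{equation}\label{room}
(T+T^{3/k})Q^{2\delta}=o(N).
\end{equation}
For each of the $N$ bijections $\sigma:\PP\to\mathcal I$, let
\[
\Lambda_\sigma=\{(a,q)\in\Z^2;\ p^k\mid a+q\sigma(p)\text{ for all }p\in\PP\}.
\]
For $q\sim Q$ with $q\equiv q_0\pmod W$, let $F(q)$ be the number of pairs $(\sigma,a)$ with
\[
1\leq a\leq Q,\qquad a\equiv a_0\ (\mathrm{mod}\ W),\qquad a\text{ coprime to }q,\qquad (a,q)\in\Lambda_\sigma.
\]
If $F(q)>0$, then some reduced class contains no $k$-free number up to $qH$, so that $n_k(q)>qH$. We estimate the first two moments of $F$.

\emph{The second moment.} The lattice
\[
\Lambda_{\sigma,\sigma'}=\{(a,a',q);\ (a,q)\in\Lambda_\sigma,\ (a',q)\in\Lambda_{\sigma'}\}
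\]
has determinant $R^2$. Its dual is $R^{-1}\Lambda^*_{\sigma,\sigma'}$, in the notation \eqref{dual}. Let $\tau=\tau(\sigma,\sigma')$ be the length of a shortest non-zero vector of $\Lambda^*_{\sigma,\sigma'}$. By (L3),
\[
\lambda_3(\Lambda_{\sigma,\sigma'})\asymp R/\tau=QT/\tau.
\]
A non-zero vector $(h,h',t)\in\Lambda^*_{\sigma,\sigma'}$ of length less than $R$ has $h\neq0$ or $h'\neq0$. We apply Lemma \ref{short}, interchanging $\sigma$ and $\sigma'$ if necessary. Since $J=o(\log Q)$, it shows that for $1\leq U<R$ there are at most $NU^{3/k}Q^{o(1)}$ pairs $(\sigma,\sigma')$ with $\tau\leq U$.

Call $(\sigma,\sigma')$ \emph{regular} if $\tau>TQ^\delta$. A dyadic decomposition and \eqref{room} give
\begin{equation}\label{irreg}
\sum_{(\sigma,\sigma')\text{ not regular}}\left(1+\frac T\tau\right)\ll N(T+T^{3/k})Q^{2\delta}=o(N^2).
\end{equation}

The sum $\sum_qF(q)^2$ is at most the sum, over all $(\sigma,\sigma')$, of the number of primitive vectors of $\Lambda_{\sigma,\sigma'}$ that lie in $(0,Q]^2\times(Q,2Q]$ and are congruent to $(a_0,a_0,q_0)$ modulo $W$. As $(R,W)=1$, the congruence condition selects a translate of $W\Lambda_{\sigma,\sigma'}$. For a regular pair we have $\lambda_3\ll Q^{1-\delta}$, so by (L2) its contribution is at most $(1+o(1))Q^3/(R^2W^3)$. By Lemma \ref{prim} and the inequality $R^2\leq Q^3$, any other pair contributes $O((1+T/\tau)Q^3/R^2)$. In view of \eqref{irreg},
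\begin{equation}\label{mom2}
\sum_qF(q)^2\leq(1+o(1))\frac{N^2Q^3}{R^2W^3}.
\end{equation}

\emph{The first moment.} By \eqref{irreg}, all but $o(N)$ of the bijections $\sigma$ belong to a regular pair $(\sigma,\sigma')$. For such a $\sigma$ we have $\lambda_2(\Lambda_\sigma)\ll Q^{1-\delta}$, because $\Lambda_\sigma$ is a projection of $\Lambda_{\sigma,\sigma'}$. Put $M=Q^2/(RW^2)$ and $\lambda_1=\lambda_1(\Lambda_\sigma)$. By (L1),
\[
1\ll Q/\lambda_1\ll MQ^{-\delta}.
\]
By (L2), the lattice $\Lambda_\sigma$ has $(1+o(1))M$ points in $(0,Q]\times(Q,2Q]$ that are congruent to $(a_0,q_0)$ modulo $W$. We must remove those whose coordinates have a common prime factor $\ell>w$.

If $\ell\notin\PP$, these points lie in $\ell\Lambda_\sigma$. There are none unless $\ell\leq3Q/\lambda_1$, and then (L2) shows that there are $M/\ell^2+O(Q/(\ell\lambda_1))$. If $\ell\in\PP$, they lie in a sublattice of index $\ell$, and there are $M/\ell+O(Q/\lambda_1)$. The total number removed is at most
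\[
\frac Mw+\frac{MJ}{P}+O\left(\frac{Q\log Q}{\lambda_1}\right)=\left(\frac1w+o(1)\right)M.
\]
Therefore
\begin{equation}\label{mom1}
\sum_qF(q)\geq\left(1-\frac1w-o(1)\right)\frac{NQ^2}{RW^2}.
\end{equation}

By \eqref{mom2}, \eqref{mom1} and the Cauchy--Schwarz inequality, we have $F(q)>0$ for at least $(1-2/w-o(1))Q/W$ values of $q$. We sum over $q_0$ and recall \eqref{sizeH}. Outside a set of at most $(2/w+o(1))Q$ moduli, we get
\[
n_k(q)\geq\left(1-\frac1w-o(1)\right)\beta\,\frac{q\LL(Q)}{\rho_k(q)}.
\]
Since $w$ can be arbitrarily large and $\beta$ arbitrarily close to $\beta_k$, the proposition follows.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{easy}, we may assume that $X/q\leq Q^{2/5}$. Let $H$ be the power of two with $H/2<X/q\leq H$. There are $O(\log Q)$ possible values of $H$. For each of them we apply Proposition \ref{general} with
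\[
s=1.01,\quad z=H^{100/101},\quad V=\lceil600z+\LL(Q)\rceil,\quad Z=Q^{0.51}.
\]
We have $V!\geq Q^{1-o(1)}\geq Z$. Also $\sum_{p>z}p^{-s}\leq101z^{-1/100}=101H^{-1/101}$, so the left-hand side of \eqref{rankin} is at most $101e/600<1/2$. Since $k\geq3$ and $H\leq2Q^{2/5}$, the number of moduli $q\sim Q$ having a reduced class with $B(qH,q,a;z)\geq V$ is
\[
\ll Q^{2-0.51\times1.99}+Q^{1.01(0.51+7/15)}\ll Q^{0.987}.
\]
We discard these moduli for every $H$. For the remaining ones, Lemma \ref{sieve} gives $E_k^*(X,q)\leq V+O(z)$, which is \eqref{maineq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corEH}]
Summing \eqref{maineq} over $q\leq Q$ gives the stated bound. By \eqref{easy}, the inequality \eqref{maineq} holds without exception for $q\leq X^{2/3}$. For the exceptional moduli $q>X^{2/3}$ we use the trivial bound $E_k^*(X,q)\ll X/q$. They contribute $O(X^{1-1/150})$, and they occur only when $Q>X^{2/3}$. In that case $X(Q/X)^{1/101}\geq X^{1-1/303}$, so their contribution is acceptable.
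\end{proof}

\begin{proof}[Proof of Theorem \ref{least}]
We have $\LL(q)=(1+o(1))\LL(Q)$ for $q\sim Q$, and $\beta_k=1/(k-1)$. It suffices to combine Propositions \ref{upper} and \ref{lower}, letting $\epsilon$ tend to zero sufficiently slowly as $Q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sqf}]
We may assume that $\epsilon\leq1/100$, and we take $\delta=\epsilon/100$. The inequality \eqref{sqf2} follows from Proposition \ref{uppersq}.

For \eqref{sqf1}, by \eqref{easy} we may assume that $Q^{1/6+\epsilon}\leq X/q\leq Q^{3/5}$. Let $H$ be the power of two with $H/2<X/q\leq H$. We discard the exceptional moduli of Proposition \ref{Bsq} for each of the $O(\log Q)$ values of $H$. For the remaining moduli, Lemma \ref{sieve} with $z=H^{1-\delta}$ gives \eqref{sqf1}.

Finally, if $q\leq X^{6/7-\epsilon}$, then $X\geq q^{7/6+\epsilon}$. Summing \eqref{sqf1} over these $q$ gives $O(X^{1-\delta/7})$. By \eqref{easy}, exceptional moduli matter only for $q>X^{1/2}$, and by the trivial bound they contribute $O(X^{1-\delta/2})$.
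\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{On the dimension of Kakeya sets and related maximal inequalities}, Geom. Funct. Anal. 9 (1999).

\bibitem{Ca} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{EH} P. D. T. A. Elliott and H. Halberstam, \emph{A conjecture in prime number theory}, Symposia Mathematica IV, Academic Press, 1970.

\bibitem{Er} P. Erd\H{o}s, \emph{Some problems and results in elementary number theory}, Publ. Math. Debrecen 2 (1951).

\bibitem{Fi} M. Filaseta, \emph{On the distribution of gaps between squarefree numbers}, Mathematika 40 (1993).

\bibitem{FG} J. Friedlander and A. Granville, \emph{Limitations to the equi-distribution of primes I}, Ann. of Math. 129 (1989).

\bibitem{Gi} J. Gibson, \emph{The distribution of $r$-free numbers in arithmetic progressions}, arXiv:1302.5976.

\bibitem{GMRR} O. Gorodetsky, K. Matom\"aki, M. Radziwi\l\l\ and B. Rodgers, \emph{On the variance of squarefree integers in short intervals and arithmetic progressions}, Geom. Funct. Anal. 31 (2021).

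\bibitem{Gr} G. Greaves, \emph{Power-free values of binary forms}, Quart. J. Math. Oxford 43 (1992).

\bibitem{HB1} D. R. Heath-Brown, \emph{The least square-free number in an arithmetic progression}, J. Reine Angew. Math. 332 (1982).

\bibitem{HB2} D. R. Heath-Brown, \emph{Diophantine approximation with square-free numbers}, Math. Z. 187 (1984).

\bibitem{Ho} C. Hooley, \emph{A note on square-free numbers in arithmetic progressions}, Bull. London Math. Soc. 7 (1975).

\bibitem{LSZ} K. Liu, I. E. Shparlinski and T. Zhang, \emph{Average distribution of $k$-free numbers in arithmetic progressions}, Math. Nachr. 293 (2020).

\bibitem{Ma} A. P. Mangerel, \emph{Squarefree integers in arithmetic progressions to smooth moduli}, arXiv:2008.11163.

\bibitem{Nu1} R. M. Nunes, \emph{Square-free numbers in arithmetic progressions}, arXiv:1402.0684.

\bibitem{Nu2} R. M. Nunes, \emph{On Bourgain's bound for short exponential sums and squarefree numbers}, arXiv preprint, 2014.

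\bibitem{Nu3} R. M. Nunes, \emph{A note on the least squarefree number in an arithmetic progression}, arXiv:1605.03347.

\bibitem{Orr} R. C. Orr, \emph{Remainder estimates for squarefree integers in arithmetic progression}, J. Number Theory 3 (1971).

\bibitem{Pr} K. Prachar, \emph{\"Uber die kleinste quadratfreie Zahl einer arithmetischen Reihe}, Monatsh. Math. 62 (1958).

\end{thebibliography}

\end{document}
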